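\documentclass[preprint,10pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\E{{\rm E}}
\def\Var{{\rm Var}}
\def\diag{{\rm diag}}
\def\tr{{\rm tr}}
\def\one{{\bf 1}}
\def\muh{\widehat\mu}
\def\sih{\widehat\sigma}
\def\Gah{\widehat\Gamma}
\def\by{\bar y}

\begin{document}
\begin{frontmatter}

\title{A Distribution-Free Stein Phenomenon in Nested Error Regression Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shrinkage predictors of small area means are known to have smaller total risk than the direct estimators when the errors are normal. This paper shows that the form of the error distribution need not be known at all. The errors are only assumed to be exchangeable with finite variance, for instance i.i.d.\ from an arbitrary unknown distribution, and the random effects are unrestricted. In the balanced model with $m$ areas and at least two units per area, a single predictor improves on the direct estimator under all these distributions if and only if $m\ge4$. The ordinary empirical best linear unbiased predictor does so for $m\ge20$, but not for $m\le12$. For $m\ge20$ it always secures the fraction $1-19/(m-1)$ of the gain of the oracle linear predictor. We extend the result to covariates, unequal sample sizes and linear regression. Finally, we construct a predictor which keeps the finite-sample guarantee and asymptotically attains the Bayes risk in the normal model with uncertain random effects.
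\end{abstract}

\begin{keyword}
admissibility, exchangeability, nested error regression model, small area estimation, Stein phenomenon, uncertain random effect
\end{keyword}
\end{frontmatter}

\section{Introduction}

Small area estimation rests on the premise that pooling information across areas gives more accurate results than estimating each area directly. Surveys are given by Pfeffermann \cite{Pf} and Rao and Molina \cite{RM}. For unit-level data, the standard tool is the nested error regression (NER) model of Battese, Harter and Fuller \cite{BHF},
\begin{equation}\label{ner}
y_{ij}=x_{ij}^\top\beta+v_i+\ep_{ij},\qquad j=1,\ldots,n_i,\quad i=1,\ldots,m,
\end{equation}
together with the empirical best linear unbiased predictor (EBLUP) of the area means $\mu_i=\bar x_i^\top\beta+v_i$. Both $v_i$ and $\ep_{ij}$ are usually taken to be normal, and a persistent worry is that pooling may do harm when this is wrong. Datta, Hall and Mandal \cite{DHM} proposed testing whether the random effects are present. Datta and Mandal \cite{DM} let each $v_i$ vanish with positive probability. Sugasawa and Kubokawa \cite{SK} brought these uncertain random effects into the NER model with normal errors, and compared the resulting predictors by simulation. Behind these proposals lies a basic question: which assumptions does the gain from pooling really need?

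For normal errors the answer is the phenomenon found by Stein \cite{St56} and James and Stein \cite{JS}. In the balanced model the EBLUP is a positive-part James--Stein estimator (see Peixoto and Harville \cite{PH}), and its gain needs no assumption on the $v_i$. Extensions to other errors are of two kinds. Cellier, Fourdrinier and Robert \cite{CFR} obtained dominance under all spherically symmetric distributions, but independent errors with such a distribution are normal. James and Stein \cite{JS}, Brown \cite{Br}, Shinozaki \cite{Sh} and Fathi, Goldstein, Reinert and Saumard \cite{FGRS} treated independent non-normal errors. There the estimator or the required dimension depends on the error distribution, through its form, its fourth moment or a quantity such as its Stein kernel.

For an unknown error distribution, the available results are asymptotic or contain remainder terms. Examples are Ghosh and Lahiri \cite{GL}, Hall and Maiti \cite{HM} and Ignatiadis, Saha, Sun and Muralidharan \cite{ISSM}; see also the discussion in Hull and Koles\'ar \cite{HK}. Such results do not give dominance, since the gain of linear shrinkage tends to zero as the area means spread out. There are also reasons to doubt that dominance is possible. The risk expansions of Ullah, Srivastava and Chandra \cite{USC} involve the skewness and kurtosis of the errors, which may be arbitrarily large. Moreover, sample means are admissible in standard nonparametric problems (Meeden, Ghosh and Vardeman \cite{MGV}).

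We prove that dominance nevertheless holds, in finite samples and under every exchangeable error distribution with finite variance. To our knowledge, this is the first Stein phenomenon valid simultaneously for all i.i.d.\ errors with finite variance. The critical number of areas is four rather than three, and from twenty areas onwards the usual EBLUP is itself an improvement. The main device is to condition on the unordered values of the errors. The error vector then lies on a sphere whose radius can be estimated from the variation within areas, however heavy the tails are. This allows the geometric argument of Stein \cite{St56} to be carried out without bounds on higher moments.

Section \ref{sec:main} describes the setting and states four theorems. Section \ref{sec:num} gives exact calculations showing where dominance fails, and Section \ref{sec:conc} lists what remains open. The proofs are collected in the Appendix.

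\section{Distribution-Free Dominance}\label{sec:main}

\subsection{Model settings and saving in risk}

Let $N=\sum_in_i$. We assume that the errors are independent of the random effects and satisfy the following condition.
\begin{itemize}
\item[(E)] The $N$ errors are exchangeable with mean zero and finite variance, and $\si^2=\E[(\ep-\ep')^2]/2>0$, where $\ep$ and $\ep'$ are the errors of two distinct units.
\end{itemize}
For i.i.d.\ errors, $\si^2$ is the variance. Condition (E) also holds by design in a completely randomized experiment with additive treatment effects, the treatments playing the role of areas.

Unless stated otherwise we condition on the $v_i$, so that $\mu=(\mu_1,\ldots,\mu_m)^\top$ is an arbitrary fixed vector. Dominance for every $\mu$ implies dominance under every distribution of the random effects. The direct estimator is $\muh_i^D=\by_i$. The risk and the saving of a predictor $\muh$ are
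$$
R(\muh)=\sum_{i=1}^mn_i\E[(\muh_i-\mu_i)^2],\qquad \Delta(\muh)=R(\muh^D)-R(\muh).
$$
We call $\muh$ a \emph{distribution-free improvement} if $\Delta(\muh)>0$ for every $\mu$ and every error distribution satisfying (E).

Except in Section \ref{sec:cov}, we consider
\begin{equation}\label{basic}
y_{ij}=\mu_i+\ep_{ij},
\end{equation}
which is (\ref{ner}) with covariates constant within areas. The model is \emph{balanced} if $n_i=n\ge2$ for all $i$. In that case we put $k=m-1$, $\nu=m(n-1)$ and
$$
S=\sum_{i,j}(y_{ij}-\by_i)^2,\qquad w=n\sum_i(\by_i-\by)^2,\qquad t=n\sum_i(\mu_i-\bar\mu)^2,
$$
where $\by$ and $\bar\mu$ are overall means. For a constant $B$, the predictor $\by_i-B(\by_i-\by)$ saves $2Bk\si^2-B^2(k\si^2+t)$. An oracle who knows $\si^2$ and $t$ can therefore save
\begin{equation}\label{oracle}
\Delta^*=\frac{(k\si^2)^2}{k\si^2+t}.
\end{equation}
The ratio $1-\Delta/\Delta^*$ is a version of the relative savings loss of Efron and Morris \cite{EM}. Throughout, $0/0=0$.

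\subsection{The number of areas needed}

In the balanced model, put $U=d^2S/w$ and
\begin{equation}\label{four}
\muh_i^A=\by_i-c\min(U,\sqrt U)(\by_i-\by),
\end{equation}
with no correction when $w=0$. The constants are $b=k\nu/\{2(N-1)^2\}$, $d=2142/b$ and $c=b/(12d^2)$.

\begin{thm}\label{thm:four}
Consider the model (\ref{basic}).

{\rm (a)} In the balanced case with $m\ge4$, $\muh^A$ is a distribution-free improvement. For arbitrary sample sizes, if at least four areas have $n_i\ge2$, there is a predictor with $\Delta>0$ for all $\mu$ and all i.i.d.\ errors satisfying {\rm (E)}.

{\rm (b)} Let $m\le3$. If $\Delta(\muh)\ge0$ for all $\mu$ and all errors satisfying {\rm (E)}, then $\muh=\muh^D$ Lebesgue almost everywhere. When all $n_i=2$, this holds even if the inequality is required only for i.i.d.\ errors.

{\rm (c)} Suppose instead that the errors are independent and that each area has its own arbitrary, finitely supported error distribution with mean zero. For any $m$, if $\Delta(\muh)\ge0$ always holds, then $\muh=\muh^D$.
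\end{thm}

Part (b) shows that the three-dimensional Stein effect is lost when the error distribution is unknown. Part (c) follows from the stepwise Bayes argument of \cite{MGV} and is included for contrast. Together with (a), it shows that a guaranteed gain comes from the areas sharing an error distribution. No similarity of the area means is needed.

\subsection{Dominance of the EBLUP}

The gain of (\ref{four}) is very small, so we turn to the predictor used in practice. In the balanced model with a common mean, estimating the variance components by analysis of variance (truncated at zero) or by REML gives
$$
\muh_i^E=\by_i-\widehat B(\by_i-\by),\qquad \widehat B=\frac{s}{\max(w,s)},\qquad s=\frac{kS}{\nu}.
$$

\begin{thm}\label{thm:eblup}
Consider the balanced model with any $n\ge2$.

{\rm (a)} If $m\ge20$, then for all $\mu$ and all errors satisfying {\rm (E)},
\begin{equation}\label{main}
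\Delta(\muh^E)>\Big(1-\frac{19}{m-1}\Big)\Delta^*.
\end{equation}
In particular, the EBLUP is a distribution-free improvement.

{\rm (b)} If $2\le m\le12$, then $\Delta(\muh^E)<0$ for some $\mu$ and some i.i.d.\ errors. The constant $19$ in {\rm (a)} cannot be replaced by a number below $12.8$.
\end{thm}

Suppose that the errors are i.i.d.\ and that the $\mu_i$ are uncorrelated with a common mean and variance $\tau^2$. Then $\E[t]=nk\tau^2$, and Jensen's inequality turns (\ref{main}) into
\begin{equation}\label{random}
\E[\Delta(\muh^E)]>(m-20)\frac{\si^4}{\si^2+n\tau^2}.
\end{equation}
The best linear predictor with all parameters known saves $m\si^4/(\si^2+n\tau^2)$. Thus estimating the parameters costs at most the saving of twenty areas, whatever the two distributions are. When the random effects are absent, (\ref{random}) gives $R(\muh^E)<20\si^2$, against $R(\muh^D)=m\si^2$. The EBLUP then has the same order of accuracy as the synthetic estimator, with no preliminary test.

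\subsection{Covariates and unequal sample sizes}\label{sec:cov}

Write (\ref{ner}) as a linear model $y=\eta+\ep$ in $\mathbb R^N$, where $\eta$ ranges over a subspace $\mathcal L$ containing $\one$. Let $H$ be the orthogonal projection onto $\mathcal L$, and let $M=I-H$. We consider
\begin{equation}\label{general}
\widehat\eta=Hy-\widehat BPy,\qquad \widehat B=\frac{s}{\max(\|Py\|^2,|s|)},\qquad s=y^\top Wy,
\end{equation}
where $P$ is the orthogonal projection onto a subspace of $\mathcal L$ orthogonal to $\one$, and $W$ is symmetric and vanishes on $\mathcal L$. We define $\Delta^*$ by (\ref{oracle}) with $k={\rm rank}(P)$ and $t=\|P\eta\|^2$. Skewness forces one new requirement,
\begin{equation}\label{lev}
P\,\diag(W)=0,
\end{equation}
where $\diag(W)$ is the vector of diagonal entries. We give two constructions.

First consider (\ref{ner}) with $n_i=n\ge2$ and $q$ covariates, including an intercept. Let $\ell_i$ be the average leverage of the units of area $i$ in the regression on $x_{ij}-\bar x_i$. Let $P$ project onto the vectors that are constant within areas and orthogonal to the $q+1$ area-level covariates $(\bar x_i,\ell_i)$. Take $W=kM/{\rm rank}(M)$, and let $\muh^C$ consist of the area averages of (\ref{general}). This predictor shrinks $\by_i$ towards its least squares fit on $(\bar x_i,\ell_i)$. For area-level covariates, $\ell_i=0$ and $\muh^C$ is exactly the EBLUP.

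Next consider any linear model, and a submodel containing $\one$ with projection $H_0$. Put $P_1=H-H_0$ and $k_1={\rm rank}(P_1)$. Following Hartley, Rao and Kiefer \cite{HRK}, take $W=M\Lambda M$, where the diagonal matrix $\Lambda$ solves $\diag(W)=\diag(P_1)$. Obtain $P$ from $P_1$ by removing the direction $P_1\diag(P_1)$.

\begin{thm}\label{thm:cov}
Assume {\rm (E)}.

{\rm (a)} There is an absolute constant $C$ such that, for all $n\ge2$, all covariates and all $m>Cq$,
$$
\Delta(\muh^C)\ge(1-Cq/m)\Delta^*>0.
$$

{\rm (b)} For each $\lambda>2$ there is a constant $C_\lambda$ with the following property. Suppose that $k_1>C_\lambda$, and that $H_{jj}\le1/2-1/\lambda$ and $1/\lambda\le N(P_1)_{jj}/k_1\le\lambda$ for all $j$. Then the second construction is well defined, and for all $\eta\in\mathcal L$,
$$
\E\|Hy-\eta\|^2-\E\|\widehat\eta-\eta\|^2\ge(1-C_\lambda/k_1)\Delta^*>0.
$$
\end{thm}

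By (b), least squares is inadmissible in such regressions even when the error distribution is entirely unknown. For unequal sample sizes, we can also apply (a) separately to the $m_n$ areas of each size $n\ge2$, as in the group-linear method of Weinstein, Ma, Brown and Zhang \cite{WMBZ}. Areas with one unit, and groups with $m_n\le Cq$, keep their direct estimators. The result is a distribution-free improvement as soon as one group is large enough. For i.i.d.\ random effects with variance $\tau^2$, its expected saving is at least
$$
\sum_{n\ge2}\{m_n-(C+2)q\}_+\,\frac{\si^4}{\si^2+n\tau^2}.
$$

\subsection{Prediction under uncertain random effects}

When $v_i$ is a mixture of a point mass and a normal variable, as in \cite{SK}, the best predictor is nonlinear. We show that its additional gain is compatible with the distribution-free guarantee.

In the balanced model (\ref{basic}), put $\sih^2=S/\nu$ and $z_i=\sqrt n(\by_i-\by)/\sih$. Fix smooth, compactly supported functions $h_1,h_2,\ldots$ that are dense, in the supremum norm, among the continuous functions with compact support. With $\bar h_l=m^{-1}\sum_ih_l(z_i)$, define candidates and scores by
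$$
\muh_i^{(l)}=\by_i-\frac{\sih}{\sqrt n}\{h_l(z_i)-\bar h_l\},\qquad
\Gah_l=\frac1m\sum_i\big[2h_l'(z_i)-\{h_l(z_i)-\bar h_l\}^2\big],
$$
and let $\muh^{(0)}=\muh^E$ and $\Gah_0=\widehat B$. The scores are modelled on the risk estimate of Stein \cite{St81}, which relies on normality.

For $K\ge1$, let $\mathcal G_K$ be the event that $\widehat B\ge1/K$ and that the empirical distribution of $(y_{i1}-y_{i2})/(\sqrt2\sih)$ is within Kolmogorov distance $m^{-1/4}$ of $\mathcal N(0,1)$. Let $\mathcal G_0$ be empty. On $\mathcal G_K$, the predictor $\muh^U$ is the first candidate with the highest score among $l=0,\ldots,K$. Otherwise it is $\muh^E$.

\begin{thm}\label{thm:unc}
For each $n\ge2$, there are sequences $K_m\to\infty$ and $r_m\to0$ such that $\muh^U$ with $K=K_m$ has the following properties.

{\rm (a)} For every $m\ge20$, it is a distribution-free improvement, and $\Delta(\muh^U)\ge(1-r_m)\Delta^*$ for all $\mu$ and all errors satisfying {\rm (E)}.

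{\rm (b)} Let the errors be i.i.d.\ normal, and let the $\mu_i$ be i.i.d.\ from any distribution with finite variance. Let $\widetilde\mu_i=\E[\mu_i|y_{i1},\ldots,y_{in}]$ be the best predictor under the true distributions. Then $m^{-1}\E[R(\muh^U)-R(\widetilde\mu)]\to0$.
\end{thm}

Asymptotic optimality as in (b) is well known for nonparametric empirical Bayes rules; see Jiang and Zhang \cite{JZ} and Chen and Wu \cite{CW} for rates. What is new is that it can hold together with (a).

\section{Numerical Studies}\label{sec:num}

\subsection{A single outlying unit}\label{sec:out}

In the balanced model, suppose that one unit chosen at random has error $1-1/N$ and all others have error $-1/N$. Then $s=k/N=k\si^2$. Take $\mu=(-2/n,0,\ldots,0)^\top$, so that $t=4s$. We have $w=s$ if the outlier falls in the first area, and $w=(5+4/k)s$ otherwise. Formula (\ref{gain}) in the Appendix, with $Q=s$, gives
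\begin{equation}\label{outlier}
\Delta(\muh^E)=s\Big\{1-\frac4m\Big(1+\frac{k^2}{5k+4}\Big)\Big\}=s\,\frac{k-12}{5k+4}.
\end{equation}
Since $\Delta^*=s/5$, we obtain $\Delta/\Delta^*=1-64/(5k+4)$. Letting $k\to\infty$ shows that the constant in (\ref{main}) must be at least $64/5$. Table \ref{tab} compares this example with the guarantee.

Now keep $\mu$, and let the errors be i.i.d.\ centered Bernoulli variables with success probability $\pi$. Without a success, $s=0$ and the EBLUP equals the direct estimator. Hence the saving is $N\pi$ times (\ref{outlier}), plus $O(\pi^2)$. It is negative for small $\pi$ when $m\le12$. This proves Theorem \ref{thm:eblup}(b).

\begin{table}[ht]
\caption{Lower and Upper Bounds for the Worst-Case Ratio $\Delta(\muh^E)/\Delta^*$.}\label{tab}
\begin{center}
\begin{tabular}{lrrrrrrr}
\hline
$m$ & 10 & 13 & 20 & 25 & 50 & 100 & 200\\
\hline
Guarantee (\ref{main}) & -- & -- & 0.00 & 0.21 & 0.61 & 0.81 & 0.90\\
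Single outlier & $-0.31$ & 0.00 & 0.35 & 0.48 & 0.74 & 0.87 & 0.94\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Skewed errors with unequal leverages}

Condition (\ref{lev}) cannot be dropped. Take bounded i.i.d.\ errors with third moment $\kappa_3\ne0$, and let $P\eta=\rho u$ for a unit vector $u$ in the range of $P$. As $\rho\to\infty$, the reduction in loss achieved by (\ref{general}) is $2s\,u^\top\ep/\rho+O(\rho^{-2})$. Its expectation is
$$
2\kappa_3\,u^\top\diag(W)/\rho+O(\rho^{-2}),
$$
a term of the kind found in \cite{USC}. If (\ref{lev}) fails, this is negative for a suitable $u$ and large $\rho$. For example, the pooled variance estimator in (\ref{basic}) has diagonal entries proportional to $1-1/n_i$. With unequal $n_i$, the James--Stein predictor that uses it to shrink towards the overall mean is therefore not a distribution-free improvement for any $m$.

\section{Concluding Remarks}\label{sec:conc}

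We have shown that the gain from pooling small areas needs neither a model for the random effects nor a known form for the errors. Exchangeability of the errors and replication within areas are enough. As in the normal theory, the guarantee concerns the total risk and not each area separately.

Several points remain open. We have not decided whether the EBLUP can have a negative saving when $13\le m\le19$. For i.i.d.\ errors, the case $m=3$, $n\ge3$ is not settled by Theorem \ref{thm:four}. The constants in Theorem \ref{thm:cov} and the sequence in Theorem \ref{thm:unc} are not explicit, so these two results are mainly qualitative. It would also be useful to find a hierarchical Bayes predictor with uncertain random effects that has the properties in Theorem \ref{thm:unc}.

\appendix

\section{Reduction to Random Permutations}\label{app:pre}

We identify area-level vectors with vectors in $\mathbb R^N$ that are constant within areas. Each of $\muh^A$, $\muh^E$, $\muh^C$, $\muh^U$ and $\widehat\eta$ subtracts a correction $g\in\mathcal L$ from the unbiased estimator. Its saving is $\E[\Gamma]$, where
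$$
\Gamma=2g^\top\ep-\|g\|^2.
$$
The correction is orthogonal to $\one$ and does not change when a constant is added to all observations. We may therefore subtract from the errors their average.

Apply an independent uniform permutation to $\ep$, which preserves its distribution, and condition on the original vector. This gives a \emph{permutation model}, in which $\ep$ is a random rearrangement of fixed numbers with sum $0$ and sum of squares $T$. Put $\si_T^2=T/(N-1)$, so that $\E[\si_T^2]=\si^2$. For a fixed design $\|g\|^2$ is at most a constant times $T$. Hence all expectations exist, and $\Gamma=0$ when $T=0$.

The function $x^2/(x+t)$ is convex in $x\ge0$, and $\Pr(T>0)>0$. So for $\gamma\ge0$, an inequality $\Delta\ge\gamma\Delta^*$ or $\Delta>\gamma\Delta^*$ under (E) follows from the same inequality in all permutation models with $T>0$. The corrections are scale equivariant, so we may normalize $T$ as we wish.

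The following calculations are of the kind made by Pitman \cite{Pi} and Welch \cite{We}.

\begin{lem}\label{lem:mom}
In a permutation model with $N\ge4$, let $A$ be symmetric with $A\one=0$, and put $O=\sum_{j\ne l}A_{jl}\ep_j\ep_l$.

{\rm (a)} $\E[\ep\ep^\top]=\si_T^2(I-\one\one^\top/N)$.

{\rm (b)} $\E[O^2]\le C\si_T^4\tr(A^2)$ for an absolute constant $C$. If $\diag(A)=0$, one can take $C=2\rho_N$, where $\rho_N=1+2/\{N(N-3)\}$.

{\rm (c)} If $\theta^\top\one=\theta^\top\diag(A)=0$, then $\E[(\ep^\top A\ep)\,\theta^\top\ep]=0$.
\end{lem}

\noindent{\it Proof.} Part (a) follows from symmetry and $\one^\top\ep=0$. For (b), let $T_4=\sum_j\ep_j^4\in[T^2/N,T^2]$, and let $(N)_r$ be the falling factorial. The moments $\E[\ep_1^2\ep_2^2]$, $\E[\ep_1^2\ep_2\ep_3]$ and $\E[\ep_1\ep_2\ep_3\ep_4]$ are
$$
a_2=\frac{T^2-T_4}{(N)_2},\qquad a_3=\frac{2T_4-T^2}{(N)_3},\qquad a_4=\frac{3T^2-6T_4}{(N)_4}.
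$$
Group the terms of $O^2$ by the number of distinct indices. Since $\sum_{l\ne j}A_{jl}=-A_{jj}$,
$$
\E[O^2]=2(a_2-2a_3+a_4)\sum_{j\ne l}A_{jl}^2+4(a_3-a_4)\sum_jA_{jj}^2+a_4(\tr A)^2.
$$
The first claim follows because $(\tr A)^2\le N\tr(A^2)$. The factor $a_2-2a_3+a_4$ decreases in $T_4$ and equals $\rho_N\si_T^4$ at $T_4=T^2/N$, which gives the second claim.

For (c), exchangeability makes $\E[\ep_j\ep_l\ep_r]$ a linear combination of $1$, $\delta_{jl}+\delta_{jr}+\delta_{lr}$ and $\delta_{jl}\delta_{lr}$. Each of these gives zero when summed against $A_{jl}\theta_r$. \hfill$\Box$

\medskip
We use the notation
$$
\theta=P\eta,\quad e=P\ep,\quad Z=\theta+e,\quad t=\|\theta\|^2,\quad Q=\|e\|^2,\quad \xi=\theta^\top e,
$$
so that $w=\|Z\|^2=t+Q+2\xi$. Since $2Z^\top e=w+Q-t$, the correction $g=\widehat BZ$ satisfies
\begin{equation}\label{gain}
\Gamma=s-(s+t-Q)\widehat B\qquad\text{if } s\ge0 \text{ or } w\ge|s|.
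\end{equation}

In the balanced model (\ref{basic}), $P$ projects onto the vectors that are constant within areas and orthogonal to $\one$. Put $\kappa=k/\nu\le1-1/m$. The matrix $A=P-\kappa M$ has zero diagonal, $\tr(A^2)=k(1+\kappa)$ and $\ep^\top A\ep=Q-s$. Since $Q+S=T$, Lemma \ref{lem:mom} shows that
\begin{equation}\label{u}
Q=k\si_T^2(1+u),\quad s=k\si_T^2(1-\kappa u),\quad \E[u]=0,\quad \E[u^2]\le\frac{2\rho_N}{k(1+\kappa)}.
\end{equation}
Finally, let $\E_*$ denote the average over the $m!$ reassignments of the $m$ blocks of errors to the areas. These reassignments preserve $Q$, $S$ and the distribution of $\ep$. By symmetry,
\begin{equation}\label{iso}
\E_*[e]=0,\qquad \E_*[ee^\top]=(Q/k)P.
\end{equation}

\section{Proof of Theorem \ref{thm:four}}

{\it Part (a).} Take $T=1$. Since $k\ge3$ and $N\ge8$, (\ref{u}) gives $\kappa\E[u^2]\le1/2$, so that
$$
\E[QS]=k\nu\si_T^4(1-\kappa\E[u^2])\ge b.
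$$
Let $a=d\sqrt S$, $\phi(r)=\min(a/r,a^2/r^2)$ and $f(z)=\phi(\|z\|)z$, with $f(0)=0$. The correction in (\ref{four}) is $cf(Z)$. It suffices to prove
\begin{equation}\label{pos}
\E[f(Z)^\top e]>0\quad\text{and}\quad \E[f(Z)^\top e]\ge c\,\E\|f(Z)\|^2.
\end{equation}
Write $\theta=\|\theta\|u_0$, where $u_0$ is a unit vector in the range of $P$.

Suppose first that $\|\theta\|\ge50$. For $0\le x\le1$, let $r_x=\|\theta+xe\|$ and $u_x=(\theta+xe)/r_x$. Since $r\phi'(r)\ge-2\phi(r)$, for almost all $x$ we have
$$
\frac{d}{dx}f(\theta+xe)^\top e\ge\phi(r_x)\{Q-2(u_x^\top e)^2\}.
$$
As $\|e\|\le1$, $\phi(r_x)$ lies between $0.96\phi(\|\theta\|)$ and $1.05\phi(\|\theta\|)$. The derivative of $u_x^\top e$ is $\{Q-(u_x^\top e)^2\}/r_x$, so $(u_x^\top e)^2\le(u_0^\top e)^2+2Q/49$. Integrating over $x$ and using (\ref{iso}), we get
$$
\E_*[f(Z)^\top e]\ge\Big\{0.96-2.1\Big(\frac13+\frac2{49}\Big)\Big\}Q\phi(\|\theta\|)\ge\frac16Q\phi(\|\theta\|).
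$$
Let $\bar\phi=\min(d/\|\theta\|,d^2/\|\theta\|^2)$, so that $S\bar\phi\le\phi(\|\theta\|)\le\bar\phi$. Then $\E[f(Z)^\top e]\ge b\bar\phi/6$, while $\|f(Z)\|^2\le a^2\phi(\|Z\|)\le2d^2\bar\phi$. This gives (\ref{pos}).

Suppose next that $\|\theta\|<50$, so that $r=\|Z\|\le51$. We have $\|f(Z)-aZ/r\|\le r/4<13$ and $Z^\top e/r\ge r-\|\theta\|$. From $r^2-(u_0^\top Z)^2=Q-(u_0^\top e)^2$ we obtain
$$
r-u_0^\top Z\ge\{Q-(u_0^\top e)^2\}/102.
$$
By (\ref{iso}), $\E_*[r]-\|\theta\|\ge Q/153$. Therefore
$$
\E[f(Z)^\top e]\ge d\,\E[Q\sqrt S]/153-13\ge db/153-13=1.
$$
Since $\|f(Z)\|\le d$, (\ref{pos}) holds again.

For unequal sizes and i.i.d.\ errors, compute $c$ and $f$ from the first two units of four areas. Let $f_i$ be the value of $f$ in area $i$. In these areas use $\by_i-c'f_i$, where $c'=c/\max_in_i$, and use $\by_i$ elsewhere. The remaining errors are independent of $f$ and have mean zero. The saving is thus $2c'\E[f^\top e]-c'^2\sum_in_i\E[f_i^2]$, which is positive by (\ref{pos}).

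\medskip
{\it Part (b).} We use the theorem that $Z\sim\mathcal N_k(\theta,I)$ is admissible under squared error loss for $k\le2$ \cite{St56,JS}. By strict convexity of the loss, any estimator with no larger risk, even a randomized one, equals $Z$ almost surely.

Let $\ep$ be a standard normal vector minus its average, which satisfies (E). Fix $\sum_in_i\mu_i$. Then $\by$ is a known constant, the area contrasts are normal in dimension $m-1\le2$, and the residuals are independent of them with a known distribution. Hence $\muh=\muh^D$ almost everywhere on each hyperplane where $\by$ is constant. Fubini's theorem gives the first claim.

Now let the errors be i.i.d.\ and $n_i=2$. For $m\le2$ normal errors suffice, so let $m=3$. Write the predictor as $x-g(x,D)$, where $x\in\mathbb R^3$ contains the area means and $D_i=y_{i1}-y_{i2}$. Call $D$ \emph{active} if $g(\cdot,D)$ is not zero almost everywhere. By Fubini's theorem, it suffices to show that no $D\ne0$ is active.

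Suppose that some $D\ne0$ is active. List the distinct elements of $\{0,D_1,D_2,D_3\}$ as $a_0=0,a_1,\ldots,a_J$. Let $F_\pi$ put masses proportional to $1$ on $a_0$ and to $\pi^{7^j}$ on $a_j$ for $j\ge1$. A configuration $\omega$ of six draws has area means $e_\omega$ and differences $D_\omega$. Its probability is proportional to a power of $\pi$, and the exponent determines the unordered values of $\omega$. Among the configurations with active $D_\omega$, let $\mathcal C$ be the nonempty set of those with the smallest exponent. Its members have the same average. So $e_\omega=e_\omega'+\bar e\one$ for $\omega\in\mathcal C$, with a common $\bar e$ and with $e_\omega'\perp\one$.

Let $y_{ij}=z_i+\omega_{ij}$, so that $\mu_i$ is $z_i$ plus the mean of $F_\pi$. For almost every $z$, configurations with inactive $D_\omega$ contribute nothing to the saving. Divide the saving by the leading power of $\pi$ and let $\pi\to0$. The mean of $F_\pi$ tends to zero. After translating $z$ by $\bar e\one$, we obtain the upper-sign case of
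\begin{equation}\label{pm}
\sum_{\omega\in\mathcal C}\big\{\pm2e_\omega^\top g(z\pm e_\omega',D_\omega)-\|g(z\pm e_\omega',D_\omega)\|^2\big\}\ge0\quad\text{for almost all }z.
\end{equation}
The map $(\omega_{i1},\omega_{i2})\mapsto(-\omega_{i2},-\omega_{i1})$ preserves $D_\omega$ and reverses $e_\omega$. The reflection of $F_\pi$ therefore gives the lower-sign case. By (\ref{pm}), each $g_\omega=g(\cdot,D_\omega)$ with $\omega\in\mathcal C$ is essentially bounded.

We finish by the method of Blyth \cite{Bl}. Multiply both inequalities by $\chi(z)^2$, where $\chi$ is bounded with compact support, then integrate and add. With $\chi_\pm(x)=\chi(x\pm e_\omega')$, this yields
$$
\sum_{\omega\in\mathcal C}\int\|g_\omega\|^2(\chi_-^2+\chi_+^2)\le2\sum_{\omega\in\mathcal C}\int e_\omega^\top g_\omega\,(\chi_-^2-\chi_+^2).
$$
By the Cauchy--Schwarz inequality, the left side is at most a constant times $\sum_\omega\int(\chi_--\chi_+)^2$. Write $x=x'+\bar x\one$ with $x'\perp\one$, and take
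$$
\chi(x)=I(|\bar x|\le L)\,\min\big\{1,(2-\log\|x'\|/\log\rho)_+\big\}.
$$
The second factor has Dirichlet integral $O(1/\log\rho)$ in the plane $\one^\perp$, which contains every $e_\omega'$. Hence $\int(\chi_--\chi_+)^2=O(L/\log\rho)$. Letting $\rho\to\infty$ and then $L\to\infty$ shows that $g_\omega=0$ almost everywhere, a contradiction.

\medskip
{\it Part (c).} Suppose that $\muh\ne\muh^D$ at some sample. Choose such a sample for which the sets $A_i$ of distinct values in the areas have the smallest total size. Let the observations in area $i$ take the value $a\in A_i$ with probability $\pi_{ia}$. Only samples showing every value of every $A_i$ contribute to the saving. Integrate the saving against $\prod_{i,a}\pi_{ia}^{-1}$ over the product of simplices. Each contributing sample has a proper Dirichlet posterior, under which $\mu_i$ has mean $\by_i$. The integral is thus a sum of positive multiples of $-\sum_in_i(\muh_i-\by_i)^2$. It is negative, which is a contradiction.

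\section{Proof of Theorem \ref{thm:eblup}}

Part (b) was proved in Section \ref{sec:out}. For (a), normalize $k\si_T^2=1$, so that $Q=1+u$ and $s=1-\kappa u$. Put $a=t+Q$ and $t_1=1+t$. We must show that $t_1\E[\Gamma]>1-19/k$.

\medskip
{\it Step 1: averaging over the areas.} We prove that
\begin{equation}\label{cond}
\E_*[\Gamma]\ge\frac{Q^2}{a}-J-\frac{Q(11s+2Q)}{ka},\qquad
J=\begin{cases}(Q-s)^2/a&(a>s),\\ t^2/a&(a\le s).\end{cases}
\end{equation}
Put $h=s+t-Q$, so that $\Gamma=s-h\widehat B$. If $a\le s$, then $h\ge0$ and $\Gamma\ge Q-t=(Q^2-t^2)/a$. If $s=0<a$, then $\Gamma=0$ and the right side of (\ref{cond}) is not positive. So assume $a>s>0$.

By (\ref{iso}), under $\E_*$ the variable $w$ has mean $a$ and variance $4tQ/k$. Also $w\ge(\sqrt t-\sqrt Q)^2$. Let $L(w)=s(2a-w)/a^2$ be the tangent to $s/w$ at $a$. Since $s-hs/a=\{Q^2-(Q-s)^2\}/a$, it remains to show that
\begin{equation}\label{rem}
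h\,\E_*[\widehat B-L(w)]\le\frac{Q(11s+2Q)}{ka}.
\end{equation}

Suppose that $h<0$. We have $\widehat B\ge\min\{1,L(w)\}$ and $L(w)-1=s(a-w)/a^2-(a-s)/a$. The inequality $(x-y)_+\le x^2/(4y)$, valid for $y>0$, gives
$$
\E_*[L(w)-\widehat B]\le\frac{s^2tQ}{ka^3(a-s)}.
$$
As $|h|\le a-s$ and $st\le a^2$, the left side of (\ref{rem}) is at most $sQ/(ka)$.

Suppose that $h\ge0$. We have
$$
\widehat B-L(w)\le\frac{s(w-a)^2}{a^2\max(w,s)}.
$$
This is an identity for $w\ge s$. For $w<s$ it follows from $1-L(w)\le1-L(s)=(a-s)^2/a^2$. Hence (\ref{rem}) holds if
$$
\Psi:=\frac{4sth}{a\max\{s,(\sqrt t-\sqrt Q)^2\}}\le11s+2Q.
$$
Write $x=\sqrt t$, $y=\sqrt Q$ and $\delta=x-y$. If $\delta\ge\sqrt s$, then $h\le\delta^2+x^2-y^2=2\delta x$. Moreover, since $4\delta y\le x^2$,
$$
8x^3=(8\delta+4y)(x^2+y^2)+4\delta^2y\le(9\delta+4y)(x^2+y^2).
$$
Therefore
$$
\Psi\le\frac{8sx^3}{\delta(x^2+y^2)}\le9s+4\sqrt{sQ}\le11s+2Q.
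$$
If $\delta<\sqrt s$, then $\Psi\le4ht/(t+Q)$. This bound increases with $t$ on the range $h\ge0$, and it equals $\Psi$ at $\delta=\sqrt s$. The previous case applies at that point, and (\ref{cond}) is proved.

\medskip
{\it Step 2: averaging over $u$.} We bound the three terms of (\ref{cond}), each multiplied by $t_1$. By convexity, $t_1\E[Q^2/a]\ge1$.

For the second term, note that $t_1/a=1-u/a$ and $u\ge-1$. If $a\ge s=1-\kappa u$, this gives $t_1/a\le(2+\kappa)/(1+\kappa)$. If $a\le s$, then $t_1J=(1+t)t^2/(t+Q)$ increases with $t$, and so is at most its value at $t=s-Q$, where $a=s$. In both cases
$$
t_1J\le\frac{2+\kappa}{1+\kappa}(Q-s)^2=(2+\kappa)(1+\kappa)u^2.
$$
By (\ref{u}), $t_1\E[J]\le2\rho_N(2+\kappa)/k$.

For the third term, concavity in $Q$ gives $t_1Q/a\le1+tu/t_1$. Also $11s+2Q=13+(2-11\kappa)u\ge0$. The product has expectation at most $13+2\rho_N(2-11\kappa)_+/k$. Altogether,
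$$
k(1-t_1\E[\Gamma])\le13+2\rho_N\{2+\kappa+(2-11\kappa)_+/k\}.
$$
The expression in braces is convex in $\kappa\in[0,1-1/m]$, so for $m\ge20$ it is at most $3-1/m$. Since $N\ge2m$, we have $\rho_N(3-1/m)<3$. The right side is thus less than $19$, as required.

\section{Proof of Theorem \ref{thm:cov}}

Both parts follow from one lemma, in which $\|W\|$ is the operator norm.

\begin{lem}\label{lem:gen}
Let $P$ and $W$ be as in (\ref{general}) and satisfy (\ref{lev}). Suppose that there are $\lambda,r\ge1$ and $\omega_1,\ldots,\omega_N$ such that
$$
\omega_j\ge\frac{k}{\lambda N},\quad \max(\omega_j,P_{jj},\|W\|)\le\frac{\lambda k}{N},\quad
\sum_j(|P_{jj}-\omega_j|+|W_{jj}-\omega_j|)\le r.
$$
Then there is a constant $C$, depending only on $\lambda$, such that under {\rm (E)} the saving of (\ref{general}) is at least $(1-Cr/k)\Delta^*$ whenever $k\ge Cr$.
\end{lem}

\noindent{\it Proof.} All constants, including those in $O(\cdot)$, depend only on $\lambda$. Work in a permutation model with $k\si_T^2=1$, and put
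$$
D=\sum_j\omega_j\ep_j^2,\quad u=Q-D,\quad \delta=s-D,\quad t_1=1+t,\quad V=u^2+\delta^2+\xi^2/t_1.
$$
Since $T=(N-1)/k$, we have $1/(2\lambda)\le D\le\lambda$ and $|s|\le\lambda$. The diagonal parts of the quadratic forms $u$ and $\delta$ are bounded by $2\lambda$ and have mean absolute value at most $r/k$. The off-diagonal parts are controlled by Lemma \ref{lem:mom}(b), because $\tr(P^2)=k$ and $\tr(W^2)\le\lambda^2k$. Together with parts (a) and (c) of that lemma, this gives
\begin{equation}\label{facts}
\E[V]=O(r/k),\qquad \E[u]=1-\E[D]=O(r/k),\qquad \E[s\xi]=0.
\end{equation}

Put $a=t+D$, which is comparable to $t_1$. We claim that, pointwise,
\begin{equation}\label{pt}
\Gamma\ge\frac{D^2}{a}+\Big(1-\frac{t^2}{a^2}\Big)u+\frac{2ts\xi}{a^2}-\frac{CV}{t_1}.
\end{equation}
Let $x=w-a=u+2\xi$, so that $x^2\le8t_1V$. Suppose first that $w\ge a/4$. Substitute the identities
$$
\frac sw=\frac sa-\frac{sx}{a^2}+\frac{sx^2}{a^2w},\qquad \frac sw=\frac Da+\frac\delta a-\frac{sx}{aw}
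$$
into the second and third terms, respectively, of $\Gamma':=s-ts/w-(\delta-u)s/w$. This shows that $\Gamma'$ equals the first three terms on the right of (\ref{pt}), up to $O(V/t_1)$. If $w\ge|s|$, then $\Gamma=\Gamma'$ by (\ref{gain}). If $w<s$, then $t_1=O(1)$ and $s-w\le|\delta|+|x|$, so that
$$
\Gamma-\Gamma'=(t+\delta-u)(s-w)/w\ge-CV/t_1.
$$

The remaining cases are $a/4\le w<-s$ and $w<a/4$. We show that $\sqrt V\ge c_1t_1$ in both, for some $c_1>0$. In the first case $|\delta|\ge a/4$. In the second, $|x|\ge3a/4$, which suffices when $t_1$ is bounded. For large $t_1$, we have $\sqrt Q\ge\sqrt t-\sqrt w\ge\sqrt{t_1}/3$, and so $u\ge t_1/10$. Now $\|\widehat BZ\|^2\le|s|$ implies $|\Gamma|\le2\sqrt{\lambda Q}+\lambda$. Thus $\Gamma$ and the first three terms on the right of (\ref{pt}) are all $O(\sqrt V)=O(V/t_1)$. This proves (\ref{pt}).

Let $\bar D=\E[D]$, $\bar a=t+\bar D$ and $\zeta=D-\bar D$. From $D^2/a=D-t+t^2/a$ we get, for some $c_2>0$,
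$$
\E\Big[\frac{D^2}a\Big]=\frac{\bar D^2}{\bar a}+t^2\E\Big[\frac{\zeta^2}{\bar a^2a}\Big]\ge\frac{\bar D^2}{\bar a}+\frac{c_2t^2\E[\zeta^2]}{t_1^3}.
$$
Replacing $a$ by $\bar a$ in the second and third terms of (\ref{pt}) changes them by at most
$$
C|\zeta|\frac{t^2|u|+t|\xi|}{t_1^3}\le\frac{c_2t^2\zeta^2}{t_1^3}+\frac{C'V}{t_1}.
$$
After the replacement, their expectation is $O(r/(kt_1))$ by (\ref{facts}) and $1-t^2/\bar a^2=O(1/t_1)$. Hence $\E[\Gamma]\ge\bar D^2/\bar a-Cr/(kt_1)$. Since $\bar D=1+O(r/k)$, this is at least $(1-C'r/k)/t_1$. \hfill$\Box$

\medskip
For part (a), we may assume $m\ge2(q+1)$. Then $k\ge m-q-1\ge m/2$ and ${\rm rank}(M)\ge N/4$. We have $\diag(M)=(1-1/n)\one-\diag(H_w)$, where $H_w$ is the projection onto the within-area centered covariates and $\tr(H_w)\le q$. The area averages of $\diag(H_w)$ are the $\ell_i$, so (\ref{lev}) holds. Take $\omega_j=k/N$. Since $P_{jj}\le1/n$ and $k/{\rm rank}(M)\le2$,
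$$
\sum_j|P_{jj}-\omega_j|\le2(m-k)\le4q,\qquad \sum_j|W_{jj}-\omega_j|\le4q.
$$
Lemma \ref{lem:gen} applies with $\lambda=4$ and $r=8q$. The correction is constant within areas, so its saving for $\eta$ equals $\Delta(\muh^C)$.

For part (b), the equations for $\Lambda$ are $\sum_lM_{jl}^2\Lambda_{ll}=(P_1)_{jj}$. They are diagonally dominant, because
$$
M_{jj}^2-\sum_{l\ne j}M_{jl}^2=M_{jj}(2M_{jj}-1)\ge1/\lambda.
$$
So they have a unique solution, and $\|W\|\le\|\Lambda\|\le\lambda^2k_1/N$. Condition (\ref{lev}) holds by construction, and $P_1-P$ is a projection of rank at most one. Lemma \ref{lem:gen} applies with $\omega_j=(P_1)_{jj}$, $r=1$ and $2\lambda^2$ in place of $\lambda$.

\section{Proof of Theorem \ref{thm:unc}}

In a permutation model, let $\Gamma_l$ be the reduction in loss of candidate $l$, divided by $k\si_T^2$. Divide $t,Q,s,w$ and $\xi$ by $k\si_T^2$ as well, and put $t_1=1+t$. Since $s\le2$ and $Q\le2n$, both $\Gamma_l$ and $\Gah_l$ are bounded by constants depending only on $l$ and $n$. On $\mathcal G_K$ we have $w\le2K$. Hence $\mathcal G_K$ is empty unless $t_1\le5(K+n)$. Define
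$$
\delta_m(K)=\sup\E\Big[I(\mathcal G_K)\max_{0\le l\le K}|\Gah_l-\Gamma_l|\Big],
$$
where the supremum is over all $\mu$ and all permutation models with $T>0$.

We first show that $\delta_m(K)\to0$ for fixed $K$. Otherwise there is a sequence of models along which the expectation, and hence $\Pr(\mathcal G_K)$, stays away from zero. Measure the data in units of $\si_T$, and put $\vartheta_i=\sqrt n(\mu_i-\bar\mu)$ and $e_i=n^{-1/2}\sum_j\ep_{ij}$. The empirical distributions of the errors and of the $\vartheta_i$ have bounded second moments. Along a subsequence they converge weakly to some $F$ and $G$, and $F$ has mean zero.

The errors of any two areas are within total variation distance $O(1/m)$ of independent draws from the empirical distribution of the errors. By Chebyshev's inequality, the empirical distribution of $(\vartheta_i,\ep_{i1},\ldots,\ep_{in})$ therefore converges weakly to $G\times F^n$ in probability. Also $\sih\to1$ in probability by (\ref{u}). Since $\Pr(\mathcal G_K)$ does not tend to zero, the difference of two independent draws from $F$ is $\mathcal N(0,2)$. By the theorem of Cram\'er \cite{Cr}, independent summands of a normal variable are normal. Hence $F=\mathcal N(0,1)$.

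Let $X=\vartheta+e$, with independent $\vartheta\sim G$ and $e\sim\mathcal N(0,1)$. For $l\ge1$, using $m^{-1}\sum_ie_i^2\le n$ for uniform integrability, we obtain in probability
\begin{equation}\label{lim}
\Gamma_l\to2\E[eh_l(X)]-\Var(h_l(X)),\qquad \Gah_l\to2\E[h_l'(X)]-\Var(h_l(X)).
\end{equation}
The two limits agree by integration by parts. Moreover $t$ is bounded, while $Q\to1$, $s\to1$ and $\xi\to0$ in probability. By (\ref{gain}), $\Gamma_0$ and $\widehat B$ both equal $1/t_1+o_p(1)$. Bounded convergence now gives a contradiction.

For $m\ge40$, let $K_m$ be the largest $K\in\{1,\ldots,m\}$ with $10(K+n)\delta_m(K)\le1/(3K)$. Put $K_m=0$ if there is none or if $m<40$. Then $K_m\to\infty$. When $K_m=0$, part (a) is Theorem \ref{thm:eblup}.

Otherwise, let $\hat l$ be the selected index. On $\mathcal G_{K_m}$, for every $l\le K_m$,
\begin{equation}\label{sel}
\Gamma_{\hat l}\ge\Gamma_l-2\max_{j\le K_m}|\Gah_j-\Gamma_j|.
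\end{equation}
Off this event $\hat l=0$. Taking $l=0$ and using Theorem \ref{thm:eblup}, we get
$$
t_1\E[\Gamma_{\hat l}]\ge1-\frac{19}{k}-\frac1{3K_m}>0.
$$
This proves (a).

In the setting of (b), $\widehat B$ converges in probability to a positive constant, and the Kolmogorov distance is $O_p(m^{-1/2})$. Hence $\Pr(\mathcal G_{K_m})\to1$. Also $\si_T^2\to\si^2$ in mean. By the law of large numbers, (\ref{lim}) holds with $\vartheta=\sqrt n(\mu_1-\E[\mu_1])/\si$. Apply (\ref{sel}) conditionally on $\mu$ and the unordered errors. For each fixed $l\ge1$, this gives
$$
\liminf_{m\to\infty}m^{-1}\E[\Delta(\muh^U)]\ge\si^2\big\{2\E[eh_l(X)]-\E[h_l(X)^2]\big\}.
$$
The $h_l$ are dense in $L^2$ of the distribution of $X$. So the supremum of the right side over $l$ is $\si^2\E[\{\E(e|X)\}^2]$, which is the expected saving per area of $\widetilde\mu$. No predictor saves more than $\widetilde\mu$, and (b) follows.

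\end{document}
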